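\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\amc}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\Loc}{\mathcal{R}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\pr}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\lb}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dv}{div}

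\begin{document}
\title{The Pick invariant of homogeneous affine spheres of arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Pick invariant of an equiaffinely homogeneous affine sphere, of any dimension and signature, is a rational multiple of its affine mean curvature, and only finitely many multiples occur in each dimension. In particular, every homogeneous improper affine sphere is scalar flat. For homogeneous hypersurfaces this extends the J\"orgens--Calabi--Pogorelov theorem to all signatures. It follows from a stronger statement: if the graph of $f$ is a homogeneous improper affine sphere, the stationary phase formula for the Fourier transform of $e^{-f/\hbar}$ is exact. The homogeneous improper affine spheres with Lorentzian metric are determined explicitly in every dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

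\section{Introduction}
Let $D$ be the flat connection on $\R^{n+1}$, $n\geq 2$, and fix a parallel volume form. The equiaffine normal $\xi$ of a connected nondegenerate hypersurface $\Sigma$ determines a connection $\nabla$ and a pseudo-Riemannian metric $h$ by $D_XY=\nabla_XY+h(X,Y)\xi$. The hypersurface is an \textit{affine sphere} if $D_X\xi=-\amc X$ for a constant $\amc$, its \textit{affine mean curvature}. It is \textit{proper} if $\amc\neq0$ and \textit{improper} if $\amc=0$. An improper affine sphere is locally the graph, along $\xi$, of a solution of $\det\hess f=\pm1$, and then $h=\hess f$. The \textit{Pick invariant} is
\begin{align}
J=\frac{|\nabla h|_h^2}{4n(n-1)},
\end{align}
and the scalar curvature of $h$ is $n(n-1)(J+\amc)$; see \cite{NS}. Here $\Sigma$ is called \textit{homogeneous} if the divergence free affine vector fields tangent to $\Sigma$ span each of its tangent spaces. This holds for any open part of an orbit of a group of equiaffine transformations.

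\begin{theorem}\label{main}
For each $n\geq2$ there is a finite set $C_n\subset\Q$ such that every homogeneous affine sphere in $\R^{n+1}$, whatever the signature of its metric, satisfies $J=c\amc$ for some $c\in C_n$. In particular, the Pick invariant and the scalar curvature of a homogeneous improper affine sphere vanish.
\end{theorem}

When $h$ is definite, $J=0$ characterizes the quadrics. In that case the last assertion is the homogeneous case of the theorem of J\"orgens, Calabi, and Pogorelov \cite{Jorgens,Calabi,Pogorelov}, according to which a smooth convex solution of $\det\hess f=1$ on $\R^n$ is quadratic. The remaining convex homogeneous affine spheres are the ellipsoids and those asymptotic to homogeneous convex cones \cite{Sasaki}, which are described by Vinberg's theory \cite{Vinberg}. These results depend on positivity. In indefinite signature there is no maximum principle, the symmetry group need have no transitive solvable subgroup, and homogeneous affine spheres occur in large continuous families.

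The starting point of this paper is the article \cite{Fox} of D.~J.~F. Fox, which constructs homogeneous improper affine spheres from left-symmetric algebras, generalizing the Cayley hypersurfaces of Eastwood and Ezhov \cite{EE}. Fox proposes that they belong to a common framework with the proper affine spheres obtained from prehomogeneous vector spaces in \cite{Fox-prehom}. His examples admit an affine symmetry that rescales $h$, so all their scalar invariants vanish. This argument is not available in general. Example \ref{eight} is a homogeneous improper affine sphere whose Ricci endomorphism has eigenvalues $\pm1/2$, so that the vanishing of its trace is a cancellation. The next theorem explains the cancellation, and shows that every homogeneous improper affine sphere is built from a rational function and the relative invariants of a prehomogeneous action.

\begin{theorem}\label{exact}
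Let the graph of $f$ along $\xi$ be a homogeneous improper affine sphere whose metric has signature $(n_+,n_-)$.
\begin{enumerate}
\item\label{exact1} The map $df$ is birational. Over $\C$ there are a rational function $r$, constants $a_i$, and irreducible polynomials $\chi_i$ with null and mutually orthogonal differentials, such that
\[
f=r+\sum_{i=1}^k a_i\log\chi_i,\qquad k\leq\min\{n_+,n_-\}.
\]
\item\label{exact2} The formal stationary phase expansion of $\int e^{(p\cdot y-f(y))/\hbar}\,dy$ consists of its leading term alone.
\end{enumerate}
\end{theorem}

The first correction term in this expansion is a multiple of $J$, so $J=0$ is the first of an infinite sequence of identities. For left-symmetric algebras it has the following form, in which $L(a)b=a\star b$.

\begin{corollary}\label{lsa}
Let $h$ be a nondegenerate symmetric form on a finite-dimensional real left-symmetric algebra such that $C(a,b,c)=h(a\star b,c)+h(b,a\star c)$ is completely symmetric. If $\tr L=0$, then $|C|_h^2=0$, and the left-invariant metric defined by $h$ has zero scalar curvature.
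\end{corollary}

In the first indefinite signature the structure theory leads to a complete list. Let $\R^{n-2}$ carry its Euclidean inner product, and say that an endomorphism $N$ of a Euclidean space is \textit{transverse} if $\ker N+\ker N^t$ is the whole space. Equivalently, $\im N\cap\im N^t=\{0\}$.

\begin{theorem}\label{lorentz}
An improper affine sphere in $\R^{n+1}$ with Lorentzian metric is homogeneous if and only if it is affinely equivalent to an open part of the graph of one of the following functions of $(x,y,z)\in\R\times\R\times\R^{n-2}$, in which $\mu\in\R$.
\begin{enumerate}
\item[(I)] $xy+\frac12|e^{xN}z|^2+\mu x^3$, where $N$ is transverse and $N^3=0$.
\item[(II)] With $N$ as in \textup{(I)} and $w=e^{xN}z$,
\[
xy+\tfrac12|w|^2+\bigl(x^2\zeta+x^3(N+N^t)s\bigr)\cdot w+\tfrac12|Ns|^2x^6+\tfrac65(s\cdot Ns)x^5+\mu x^4,
\]
where $0\neq\zeta\in\ker N\cap\ker N^t$ and $s\in\ker N^2\cap\ker(N^t)^2$.
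\item[(III)] $xy+\frac12|x^Sz|^2+\mu\log x$ on $\{x>0\}$, where $\tr S=0$ and $S$ is an orthogonal direct sum $S_1\oplus S_2$ with $S_1$ transverse, $S_1^3=S_1$, and $4S_2^2=I$.
\end{enumerate}
\end{theorem}

Earlier classifications concern low dimensions or assume more. Homogeneous surfaces are listed in \cite{NS}. Three-dimensional hypersurfaces are treated in \cite{EE4} when they have isotropy and in \cite{Ooguri} when they have constant curvature, and Lorentzian hypersurfaces with parallel cubic form are treated in \cite{HLLV,Hildebrand}. The sets $C_n$ are not determined here, and the Lorentzian proper affine spheres are not classified.

The formal stationary phase method was applied to Fourier transforms of elementary functions by Etingof, Kazhdan, and Polishchuk \cite{EKP}. In the terminology of Kontsevich and Odesskii \cite{KO}, Theorem \ref{exact} says that the Fourier transform of $e^{-f/\hbar}$ is one loop exact. The idea of the proof is that homogeneity turns Fourier inversion into the statement that two power series are reciprocal, while both series are transforms of periods of algebraic varieties. In the improper case a theorem of Harris and Sibuya \cite{HS} forces both to be constant. In the proper case Sato's argument for the existence of $b$-functions \cite{Sato} gives a first order difference equation, and the monodromy theorem, applied to both series, makes its parameters rational.

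Section \ref{legendre} treats homogeneous Hessian metrics and their Legendre transforms. Section \ref{fourier} collects what is needed about formal Fourier transforms. Theorems \ref{main} and \ref{exact} are proved in section \ref{pick}. Theorem \ref{lorentz} is proved in section \ref{lorentzsection}, which depends only on section \ref{legendre}. Section \ref{examples} gives examples.

\section{Homogeneous Hessian metrics and the Legendre transform}\label{legendre}
A \textit{potential} is a germ $\phi$ of holomorphic function at a point $o\in V=\C^m$ such that $g=\hess\phi$ is nondegenerate. The functions $p_i=\pr_i\phi$ are local coordinates, and a germ at $o$ will be regarded as a function of $x$ or of $p$, as convenient. The \textit{Legendre transform} $\phi^*=p\cdot x-\phi$ is a potential in the variables $p$, with differential $x$ and Hessian $g^{-1}$.

A \textit{symmetry} of $\phi$ is an affine vector field $X=(Mx+v)\cdot\pr$ such that $X\phi=\ell\cdot x+c$ is affine. Equivalently, $X$ preserves $g$. Differentiation gives
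\begin{align}\label{dual}
Xp=\ell-M^tp,\qquad X\phi^*=p\cdot v-c.
\end{align}
Thus $X$ is also a symmetry of $\phi^*$, with the opposite divergence, and its expression in the variables $p$ does not depend on $c$.

The potential is \textit{homogeneous} for a Lie algebra $\g$ of symmetries if their values at $o$ span $V$. It is \textit{unimodular} for $\g$ if, in addition, the elements of $\g$ are divergence free, in which case $\det g$ is constant. A germ $a\neq0$ is \textit{semi-invariant} if $Xa=\lambda(X)a$ for some $\lambda\in\g^*$. Then $a(o)\neq0$, and $\lambda$ determines $a$ up to a constant factor. A germ $\psi$ is \textit{additive} if $X\psi$ is constant for each $X\in\g$.

Suppose the graph $t=f(x)$ is a homogeneous improper affine sphere with $\xi=\pr_t$. A divergence free affine vector field tangent to it commutes with $\xi$, so it has the form $X+(Xf)\pr_t$ for a divergence free symmetry $X$ of $f$. Hence homogeneous improper affine spheres are the same thing as graphs of real unimodular potentials. That $f$ is analytic follows from the proof of the next lemma.

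\begin{lemma}\label{birational}
If $\phi$ is homogeneous, $p$ is a rational function of $x$ and $x$ is a rational function of $p$.
\end{lemma}
\begin{proof}
Choose $X_1,\dots,X_m\in\g$ independent at $o$. The equations $d\phi(X_i)=X_i\phi$ form an invertible linear system for $p$ whose coefficients are affine in $x$. The same argument applies to $\phi^*$.
\end{proof}

\begin{lemma}\label{pencil}
If $f$ is unimodular and $\psi$ is additive, then $\det\hess(f+\ep\psi)$ does not depend on $\ep\in\C$. Hence $g^{-1}\hess\psi$ is nilpotent, and every $f+\ep\psi$ is a unimodular potential.
\end{lemma}
\begin{proof}
Let $f_\ep=f+\ep\psi$. The function $b(\ep)=\det\hess f_\ep$ is annihilated by $\g$, so it is constant in $x$, and it is a polynomial in $\ep$. Let $\psi^*$ be $\psi$ expressed in the variables $p=df$. For small $\ep$, \eqref{dual} shows that $f_\ep^*-f^*+\ep\psi^*$, as a function of $p$, is annihilated by $\g$, so is constant. The function $b^*(\ep)=\det\hess(f^*-\ep\psi^*)$ is constant in $p$ and polynomial in $\ep$. Since the Hessians of $f_\ep$ and $f^*_\ep$ are inverse, $b(\ep)b^*(\ep)=1$. So $b$ is constant.
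\end{proof}

Let $f$ be unimodular. By Lemma \ref{birational}, $g$ is rational, so the volume preserving affine maps that preserve $g$ form an algebraic group. Let $G$ be its identity component. Its Lie algebra consists of all the divergence free symmetries, and $U=G\cdot o$ is Zariski open. An element of $G$ changes the form $df$ by a constant covector. This defines an affine action of $G$ on $V^*$ for which $df$ is equivariant. Being birational, $df$ is an isomorphism of $U$ onto the open orbit $U^*\subset V^*$. Let $\chi_1,\dots,\chi_k$ be irreducible equations of the hypersurfaces contained in $V\setminus U$. They are semi-invariant because $G$ is connected.

\begin{lemma}\label{structure}
With this notation, $f=r+\sum a_i\log\chi_i$, where $r$ is rational and is regular where $\chi_1\cdots\chi_k\neq0$. For any linear combination $\psi$ of the $\log\chi_i$, the covectors $d\chi_i$ are linearly independent and span a totally null subspace for the metric $\hess(f+\psi)$. If $f$ is real of signature $(n_+,n_-)$, then $k\leq\min\{n_+,n_-\}$.
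\end{lemma}
\begin{proof}
The closed form $df$ is regular on $\{\chi_1\cdots\chi_k\neq0\}$. The first algebraic de Rham cohomology of this variety is spanned by the $d\log\chi_i$, which gives the first claim. A combination of the $d\log\chi_i$ that vanishes at a point of $U$ vanishes identically, by invariance, so its residues are zero. This gives the independence.

Let $f'=f+\psi$. By Lemma \ref{pencil}, $d(f'+t\log\chi_i)$ is an equivariant isomorphism $U\to U^*$ for every $t\in\C$. So for $x\in U$ the entire line $t\mapsto df'_x+t(d\log\chi_i)_x$ lies in $U^*$. The function $\chi_j\circ(df')^{-1}$ is regular and nowhere zero on $U^*$, so it is constant on this line. Its derivative at $t=0$ is the inner product of $d\chi_j$ and $d\log\chi_i$ for $\hess f'$, which therefore vanishes. If $f$ is real, the span of the $d\chi_i$ at $o$ is stable under conjugation, so it is the complexification of a real totally null subspace.
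\end{proof}

Lemmas \ref{birational} and \ref{structure} prove part \eqref{exact1} of Theorem \ref{exact}.

\section{Formal Fourier transforms, inversion, and periods}\label{fourier}
Let the germ $B$ vanish at $o$ and have there a nondegenerate critical point. For a germ $a$, Laplace's method defines a series $\lb a\ra_B=a(o)+O(\hbar)\in\C[[\hbar]]$ by
\begin{align}\label{laplace}
\int a\,e^{-B/\hbar}\,dy\sim(2\pi\hbar)^{m/2}(\det\hess B(o))^{-1/2}\lb a\ra_B.
\end{align}
Its coefficients are universal polynomials over $\Q$ in the derivatives of $a$ and $B$ at $o$ and the entries of $\hess B(o)^{-1}$. For real data with positive definite Hessian, \eqref{laplace} is a true asymptotic expansion. Such jets are Zariski dense, so changes of variables, separation of variables, integration by parts, and differentiation in a parameter are valid for these formal integrals in general; see \cite[\S2.2]{EKP} and \cite[\S2]{KO}.

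For a potential $\phi$, let $B_x(y)=\phi(y)-\phi(x)-d\phi_x(y-x)$. Define $(T_\phi a)(x)=\lb a\ra_{B_x}$, the expansion being taken at $y=x$, and put $\F=(\det g)^{-1/2}T_\phi$. Then
\[
\int a(y)e^{(p\cdot y-\phi(y))/\hbar}\,dy\sim(2\pi\hbar)^{m/2}e^{\phi^*(p)/\hbar}\,\F a.
\]
The coefficients of $T_\phi$ are differential operators. They commute with the symmetries of $\phi$, because $B_x$ does not change when an affine function is added to $\phi$. In particular, if $\phi$ is homogeneous and $a$ is semi-invariant, then
\begin{align}\label{gamma}
T_\phi a=\gamma(a)\,a\quad\text{for a series}\quad\gamma(a)\in1+\hbar\C[[\hbar]].
\end{align}

Raise indices with $g$, and write $|\phi'''|^2=\phi_{ijk}\phi^{ijk}$ and $\tau=d\log\det g$. The coefficient of $\hbar$ in $T_\phi1$ is $\frac1{12}|\phi'''|^2+\frac18|\tau|^2-\frac18g^{ij}g^{kl}\phi_{ijkl}$. Since $g^{ij}\pr_i\tau_j=g^{ij}g^{kl}\phi_{ijkl}-|\phi'''|^2$,
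\begin{align}\label{twoloop}
T_\phi1=1+\hbar\left(-\tfrac1{24}|\phi'''|^2+\tfrac18|\tau|^2-\tfrac18g^{ij}\pr_i\tau_j\right)+O(\hbar^2).
\end{align}

Let $T^*_\phi$ be $T_{\phi^*}$ with $\hbar$ replaced by $-\hbar$, and let $\F^*=(\det g)^{1/2}T^*_\phi$. The next lemma is the formal version of Fourier inversion.

\begin{lemma}\label{inversion}
$\F^*\F$ is the identity.
\end{lemma}
\begin{proof}
Write $\pr^i=\pr/\pr p_i$. Differentiation under the integral and integration by parts give the operator identities
\begin{align}\label{weyl}
\begin{aligned}
\F x^i&=(x^i+\hbar\pr^i)\F,&\F(p_i-\hbar\pr_i)&=p_i\F,\\
\F^*(x^i+\hbar\pr^i)&=x^i\F^*,&\F^*p_i&=(p_i-\hbar\pr_i)\F^*.
\end{aligned}
\end{align}
So $\F^*\F$ commutes with every $x^i$ and every $p_i-\hbar\pr_i$, and is multiplication by a series independent of $x$. Each coefficient of this series is a universal function of a finite jet of $\phi$. Any two nondegenerate jets occur at two points of a single polynomial, and the set where its Hessian is nondegenerate is connected. So the series is the same as for a quadratic $\phi$, namely $1$.
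\end{proof}

Three known theorems are used. The regularity theorem and the monodromy theorem \cite{Deligne,Katz} say that the Gauss--Manin connection of a smooth, not necessarily proper, algebraic family over a Zariski open subset of $\mathbb{P}^1$ has, after shrinking the base, regular singularities and quasi-unipotent local monodromy. Hence each period of the family is annihilated by a nonzero Fuchsian operator in $\C[t,\pr_t]$ all of whose exponents are rational. The theorem of Harris and Sibuya \cite{HS} (see also \cite{Sperber}) says that if formal power series $\gamma$ and $1/\gamma$ both satisfy nontrivial homogeneous linear differential equations over $\C(\hbar)$, then $\gamma'/\gamma$ is algebraic over $\C(\hbar)$.

Let $\Loc$ be the principal ideal domain obtained from $\C[\sigma]$ by inverting $\sigma-\alpha$ for all $\alpha\in\Q$. Its units are the nonzero rational functions whose finite zeros and poles are rational numbers.

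\begin{lemma}\label{periods}
Let $R$ and $a$ be rational functions on $\C^m$, regular at $o$, and let $o$ be a nondegenerate critical point of $R$.
\begin{enumerate}
\item\label{per1} If $R(o)=0$, then $\lb a\ra_R$ satisfies a linear differential equation over $\C(\hbar)$ that has no singular point in $\C\setminus\{0\}$ and has at most a regular singularity at $\infty$.
\item\label{per2} If $R(o)=1$, let $\mu(\sigma)=\sigma^{-m/2}\lb1\ra_{\log R}|_{\hbar=1/\sigma}$. The $\Loc$-module generated by the series $\mu(\sigma+j)$, $j\in\Z$, is finitely generated.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $t_0=R(o)$ and $\lb a\ra_{R-t_0}=\sum c_j\hbar^j$. Computing in Morse coordinates shows that the integral of $a\,dy/dR$ over the vanishing cycle in $\{R=t\}$ is a constant multiple of
\[
I(t)=\sum_{j\geq0}\frac{c_j\,(t-t_0)^{m/2+j-1}}{\Gamma(m/2+j)}.
\]
So $I$ is annihilated by a Fuchsian operator with rational exponents. Let $\Lap$ be the formal Laplace transform, which sends $v^{\alpha-1}/\Gamma(\alpha)$ to $\sigma^{-\alpha}$. Modulo polynomials in $\sigma$, it converts $\pr_v$ into $\sigma$, $v$ into $-\pr_\sigma$, and $e^v$ into the shift $\sigma\mapsto\sigma-1$.

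In case \eqref{per1} take $v=t$, so that $\Lap I=\sigma^{-m/2}\lb a\ra_R|_{\hbar=1/\sigma}$. Write the operator as $\sum_{j\leq d}P_j(t)\pr_t^j$ and let $e=\deg P_d$. Regularity at $\infty$ means that $\deg P_j-j\leq e-d$. After the operator has been multiplied on the left by a power of $t$, to remove the polynomial terms, $\sum P_j(-\pr_\sigma)\sigma^j$ annihilates $\Lap I$. This operator has order $e$, its leading coefficient is a constant multiple of $\sigma^d$, and the coefficient of $\pr_\sigma^i$ vanishes at $0$ to order at least $d-e+i$. Its only finite singular point is therefore a regular one at $\sigma=0$.

In case \eqref{per2} take $a=1$ and $t=e^v$, so that $\mu=\Lap(tI)$. The function $tI$ is annihilated by an operator $\sum_{j=0}^dt^jP_j(t\pr_t)$ in which $P_0$ and $P_d$ are nonzero. These are the indicial polynomials at $0$ and $\infty$, so they are units of $\Loc$. Since $\sum P_j(\sigma-j)\mu(\sigma-j)$ is a polynomial, every shift of $\mu$ lies in the $\Loc$-module generated by $1,\mu(\sigma),\dots,\mu(\sigma-d)$. The claim follows because $\Loc$ is Noetherian.
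\end{proof}

\section{The Pick invariant of a homogeneous affine sphere}\label{pick}
The improper case is treated first. Theorem \ref{unimodular} contains part \eqref{exact2} of Theorem \ref{exact}.

\begin{theorem}\label{unimodular}
A unimodular potential $f$ satisfies $T_f1=1$. In particular, $|f'''|^2=0$.
\end{theorem}
\begin{proof}
Write $f=r+\psi$ with $\psi=\sum a_i\log\chi_i$, as in Lemma \ref{structure}. By Lemma \ref{pencil}, $r$ is a unimodular potential. By Lemma \ref{birational} applied to $r$, both $r^*$ and the $\chi_i$ are rational functions of $p=dr$.

For $\kappa\in\Z^k$ let $a=\prod\chi_i^{\kappa_i}$, and write $T_ra=\gamma a$ as in \eqref{gamma}. Since $\det\hess r$ is constant, Lemma \ref{inversion} gives $T_r^*a=\gamma^{-1}a$. So $\gamma$ and $1/\gamma$ both satisfy equations as in Lemma \ref{periods}\eqref{per1}. By the theorem of Harris and Sibuya, the power series $\gamma'/\gamma$ is algebraic. Hence it converges, and so do $\gamma$ and $1/\gamma$. Their differential equations have no singular points in $\C\setminus\{0\}$, so both extend to entire functions. These have polynomial growth because $\infty$ is a regular singular point. They are therefore polynomials with product $1$, and $\gamma=1$.

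Each coefficient of $a^{-1}T_ra$ is a polynomial in $\kappa$, so $T_ra=a$ for all $\kappa\in\C^k$. Differentiating in $\kappa$ gives $T_r\psi^j=\psi^j$ for all $j\geq0$.

Let $f_\ep=r+\ep\psi$ and $\gamma_\ep=T_{f_\ep}1$. The coefficients of $\gamma_\ep$ are constant in $x$, and they are polynomials in $\ep$ because $\det\hess f_\ep$ is independent of $\ep$. Fix $p=dr_o$. Up to a factor independent of $\ep$, the formal integral of $e^{(p\cdot y-f_\ep(y))/\hbar}$ is $Z(\ep)=e^{f_\ep^*(p)/\hbar}\gamma_\ep$. Differentiating under the integral and using $T_r\psi^j=\psi^j$ gives $Z^{(j)}(0)=(-\psi(o)/\hbar)^jZ(0)$. As power series in $\ep$, therefore,
\[
\gamma_\ep=\exp\left(\hbar^{-1}\bigl(r^*(p)-\ep\psi(o)-f^*_\ep(p)\bigr)\right).
\]
For $j\geq1$ the coefficient of $\ep^j$ on the left lies in $\C[[\hbar]]$, and that on the right lies in $\hbar^{-1}\C[\hbar^{-1}]$. So both vanish, and $\gamma_\ep=1$ for all $\ep$. The last claim follows from \eqref{twoloop}, in which $\tau=0$.
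\end{proof}

For the graph of $f$ there holds $\nabla h=f'''$, so Theorem \ref{unimodular} proves Theorem \ref{main} when $\amc=0$.

\begin{proof}[Proof of Corollary \ref{lsa}]
The affine vector fields $x\mapsto a+a\star x$ have divergence $\tr L(a)=0$, and they generate an action that is simply transitive near $0$. Extend $h$ to an invariant metric $g$. Its derivative at $0$ is $-C$, so $Dg$ is symmetric and locally $g=\hess f$ for a unimodular potential $f$. Theorem \ref{unimodular} applies.
\end{proof}

Call a potential $\phi$ \textit{conical} if it is homogeneous for a Lie algebra $\g$ of linear vector fields that contains the Euler field, and $X\phi=\dv X$ for all $X\in\g$. Then $p\cdot x=m$ and $\phi^*=m-\phi$, and $\phi^*$ is conical by \eqref{dual}.

\begin{theorem}\label{conical}
For a conical potential on $\C^m$, the constant $|\phi'''|^2$ is a rational number. It takes finitely many values for each $m$.
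\end{theorem}
\begin{proof}
Normalize $\phi(o)=0$, and put $n=m-1$ and $R=e^{2\phi}$. Since $X\log\det g=-2\dv X$, $\det g$ is a constant multiple of $1/R$. By Lemma \ref{birational}, $R$ is rational in $x$ and in $p$. The corresponding function for $\phi^*$ is $1/R$. For $j\in\frac12\Z$ let $\gamma_j=\gamma(R^j)$, and let $\gamma_j^*$ be the analogous series for $\phi^*$. Applying Lemma \ref{inversion} to the function $1$ gives
\begin{align}\label{reciprocal}
\gamma_0(\hbar)\,\gamma^*_{-1/2}(-\hbar)=1.
\end{align}

First it is shown that $\gamma_1/\gamma_0$ is a rational function of $\hbar$. Let $A(p)$ be a semi-invariant polynomial and let $a$ be semi-invariant. The operators $p_i-\hbar\pr_i$ commute and transform under $\g$ as do the $p_i$. So $A(p-\hbar\pr)a=b(\hbar)A(p)a$ for a polynomial $b$ with $b(0)=1$, and \eqref{weyl} gives $b\,\gamma(Aa)=\gamma(a)$. Write $R=A_1(p)/A_2(p)$ in lowest terms. Then $A_1$ and $A_2$ are semi-invariant, and both $\gamma(1)$ and $\gamma(R)$ are polynomial multiples of $\gamma(A_1)$. This proves the claim.

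Next the radial variable is separated. Write $y=uz$ with $z$ in the hyperplane $\Pi=\{z:d\phi_o(z)=m\}$. Then $dy=u^n\,du\,dz$ and
\[
B_o(y)=\beta(u)+\tfrac12\log R(z),\qquad\beta(u)=m(\log u-u+1).
\]
Let $\sigma=1/(2\hbar)$, let $e_l=\lb u^l\ra_\beta\in\Q[[\hbar]]$, and let $\mu$ be the series of Lemma \ref{periods}\eqref{per2} for $R|_\Pi$. Then
\begin{align}\label{separation}
\gamma_j=e_{n+2mj}\,\sigma^{n/2}\mu(\sigma-j).
\end{align}
Integration by parts gives $e_{l+1}=(1-(l+1)\hbar/m)e_l$, so the ratios of the $e_l$, $l\in\Z$, are units of $\Loc$. For $m=1$, \eqref{reciprocal} reads $e_0(\hbar)e_{-1}(-\hbar)=1$, and rescaling $\hbar$ gives the same identity for every $m$. Let $\mu^*$ be the analogue of $\mu$ for $\phi^*$, and put $\nu(\sigma)=\mu^*(\frac12-\sigma)$. From \eqref{reciprocal}, \eqref{separation}, and the preceding paragraph,
\[
\mu\nu\in\Loc^\times,\qquad\rho=\frac{\mu(\sigma-1)}{\mu(\sigma)}\in\C(\sigma).
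\]
Hence $\rho^*=\nu(\sigma-1)/\nu(\sigma)$ is rational too, and $\rho\rho^*\in\Loc^\times$.

By Lemma \ref{periods}\eqref{per2}, the shifts of $\mu$ generate a finitely generated $\Loc$-submodule of $\C(\sigma)\mu$. It equals $\Loc\mu/q$ for a polynomial $q$ without rational roots. The shift maps this module onto itself, so $\rho\,q(\sigma)/q(\sigma-1)\in\Loc^\times$. In the same way, $\rho^*q^*(\sigma)/q^*(\sigma-1)\in\Loc^\times$ for a polynomial $q^*$ without rational roots. Multiplying shows that $(qq^*)(\sigma)$ and $(qq^*)(\sigma-1)$ have the same roots, so $qq^*$ is constant. Thus $\rho\in\Loc^\times$, and since $\rho(\infty)=1$ it follows that $\rho\in\Q(\sigma)$.

If $\mu=\sigma^{-n/2}(1+c/\sigma+\cdots)$, then $\log\rho=n/(2\sigma)+(n/4+c)/\sigma^2+\cdots$, so $c\in\Q$. By \eqref{separation}, the coefficient of $\hbar$ in $\gamma_0$ is rational. Differentiating $x^i\phi_i=m$ gives
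\begin{align}\label{euler}
x^ig_{ij}=-\phi_j,\qquad x^i\phi_{ijk}=-2g_{jk},\qquad|d\phi|^2=g(x,x)=-m.
\end{align}
As $\tau=-2d\phi$, \eqref{twoloop} shows that this coefficient is $-\frac1{24}|\phi'''|^2-\frac m4$. So $|\phi'''|^2\in\Q$.

Finally, a conical potential is determined up to a constant by the pair $(\g,o)$. The pairs that occur are those for which $\g\subset\mathfrak{gl}(m,\C)$ is a subalgebra containing the identity, $\g\cdot o=\C^m$, the trace vanishes on the stabilizer of $o$, and the closed form $\theta$ defined near $o$ by $\theta(X)=\dv X$ has nondegenerate derivative. They form a constructible subset of a finite union of products of a Grassmannian with $\C^m$. On each piece of a finite partition of this set, $\theta=d\phi$ is given by Cramer's rule as in Lemma \ref{birational}, and $|\phi'''|^2$ is a regular function. By Chevalley's theorem its set of values is a constructible subset of $\C$. Being contained in $\Q$, this set is finite.
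\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
There remains the case $\amc\neq0$. Choose the origin so that $\xi=-\amc x$. The divergence free affine vector fields tangent to $\Sigma$ fix this point, so they are linear. Let $m=n+1$, and let $F$ be the function, defined near a point of $\Sigma$, that is homogeneous of degree $m$ and equals $1$ on $\Sigma$. Let $\phi=\log F$. For $X$ and $Y$ tangent to $\Sigma$, $g(X,Y)=-d\phi(D_XY)=m\amc\,h(X,Y)$. By \eqref{euler}, $x$ is orthogonal to $\Sigma$ and is not null. So $g$ is nondegenerate, $\phi$ is conical, and the restriction of $\phi'''$ to $\Sigma$ is $m\amc\nabla h$. The other components of $\phi'''$ are given by \eqref{euler}, and summing yields
\begin{align}\label{pickformula}
|\phi'''|^2=-\frac{12n+4}{n+1}+\frac{4n(n-1)}{n+1}\,\frac J\amc.
\end{align}
Theorem \ref{conical} completes the proof.
\end{proof}

\section{Homogeneous improper affine spheres with Lorentzian metric}\label{lorentzsection}
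In this section $f$ is a real unimodular potential on $\R^n$ of signature $(n-1,1)$; the opposite signature is obtained by changing the sign of $f$. The group $G$ and the integer $k$ are as in Lemma \ref{structure}, so $k\leq1$. A quadratic $f$ has type (I) with $N=0$, so it is assumed that $f$ is not quadratic. The J\"orgens--Calabi--Pogorelov theorem is abbreviated JCP.

\begin{lemma}\label{elementary}
\leavevmode
\begin{enumerate}
\item\label{el1} Let $E\neq0$ be a symmetric form on a Lorentzian vector space, with $g^{-1}E$ nilpotent. Then $E=\theta\otimes\alpha+\alpha\otimes\theta$ with $\theta$ null and $\alpha\perp\theta$. If $u\neq0$ is a null vector in $\ker E$, then $E$ vanishes on $u^\perp\times u^\perp$.
\item\label{el2} If the Hessian of a nonconstant real polynomial $P$ vanishes on $\ker dP\times\ker dP$ over an open set, then $P$ is a polynomial in one linear form.
\end{enumerate}
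\end{lemma}
\begin{proof}
For $u$ as in \eqref{el1}, $g^{-1}E$ induces a nilpotent self-adjoint endomorphism of the definite space $u^\perp/\R u$, which must be zero. This gives the second claim, and the first with $\theta=g(u,\cdot)$. Such a $u$ exists because the image and the kernel of $g^{-1}E$ are orthogonal and meet nontrivially. In \eqref{el2} the regular level sets are locally pieces of hyperplanes. The polynomial is constant on each whole hyperplane, so those belonging to different levels are disjoint, hence parallel.
\end{proof}

Lemmas \ref{kone} and \ref{kzero} show that, in suitable affine coordinates and modulo an affine function,
\begin{align}\label{normalform}
f=xy+\varphi(x,z),\qquad\varphi=\tfrac12z\cdot A(x)z+b(x)\cdot z+c(x),\qquad A(x)>0,
\end{align}
and that the following condition holds.
\begin{enumerate}
\item[$(*)$] Every vector of $\R^{n-2}$ is the value at the base point of an affine curve $e(x)$ such that $e(x)\cdot\pr_z+\ell\,\pr_y$ is a symmetry of $f$ for some affine function $\ell$.
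\end{enumerate}

\begin{lemma}\label{kone}
If $k=1$, then \eqref{normalform} and $(*)$ hold on $\{x>0\}$ with $\chi_1=x$, and $G$ preserves the direction of $\pr_y$.
\end{lemma}
\begin{proof}
The polynomial $\chi=\chi_1$ can be taken real and positive at $o$. Let $\psi=\log\chi$, let $v$ be its gradient, and let $K=g^{-1}\hess\psi$. By Lemma \ref{structure}, $d\psi$ is null for every metric $g+\ep\hess\psi$. Expanding in $\ep$ gives $g(v,K^jv)=0$ for all $j\geq0$. So $v$ and $Kv$ span a totally null subspace and are proportional. As $K$ is nilpotent, $Kv=0$. By Lemma \ref{elementary}, $\chi$ is a polynomial in one linear form. Being irreducible, it is an affine function $x$.

The units of the ring of regular functions on $U$ are the constant multiples of the powers of $x$. Since $U\cong U^*$, the complement of $U^*$ also contains exactly one hypersurface, and its equation corresponds to a multiple of $x^{\pm1}$. The preceding argument, applied to $f^*$, shows that this equation is affine in $p$. So, after a linear function is subtracted from $f$, $\pr_uf=x^{\pm1}$ for a constant vector $u$ whose direction is preserved by $G$. As $g(u,\cdot)$ is a multiple of the null covector $dx$, $\pr_ux=0$. Choose coordinates with $\pr_u=\pr_y$. Then $f=x^{\pm1}y+\varphi(x,z)$ on $\{x>0\}$, and $\varphi_{zz}$ is positive definite. Its determinant is constant for the upper sign and is a constant multiple of $x^4$ for the lower sign. By JCP, $\varphi$ is quadratic in $z$; write $\varphi_{zz}=A(x)$.

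The subgroup of $G$ fixing the function $x$ acts on the hyperplane $\{x=x(o)\}$ modulo $\pr_y$ as an algebraic group of Euclidean motions with an open orbit. The identity component of such a group is the semidirect product of a group fixing a point $z_0$ and a vector space $W$ of translations. The distance to $z_0+W$ is invariant, so $W=\R^{n-2}$. This proves $(*)$ for either sign.

For the lower sign, the coefficient of $z$ in the symmetry condition shows that $xA(x)e(x)$ is affine for each $e$ in $(*)$. Let $e_1,\dots,e_{n-2}$ be such curves, independent at the base point. Then $\det(xAe_1,\dots,xAe_{n-2})$ is a nonzero polynomial of degree at most $n-2$ that is divisible by $x^{n+2}$. This is impossible, so the upper sign holds.
\end{proof}

\begin{lemma}\label{transitive}
If $k=0$, then $f$ and $f^*$ are polynomials, and the unipotent radical $G_u$ of $G$ is transitive on $V$ and on $V^*$.
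\end{lemma}
\begin{proof}
By Lemma \ref{structure}, $f$ is a polynomial. Write $G=G_0\ltimes G_u$ with $G_0$ reductive and defined over $\R$. Take as origin a real fixed point of $G_0$, and subtract from $f$ its affine part there. Then $f$ is $G_0$-invariant, and $G_0(\R)$ acts by Lorentz transformations.

Suppose the Lie algebra of $G_0(\R)$ contains $\mathfrak{sl}(2,\R)$. The positive weight vectors of this subalgebra span a totally null subspace, so it acts as $\mathfrak{so}(2,1)$ on a summand $\R^3$ and trivially on a definite complement. Then $f=\Phi(Q,z)$, where $Q$ is the invariant quadratic form on $\R^3$ and $\Phi$ is a polynomial. The polynomial $\det\hess f$ is a constant multiple of
\[
\Phi_Q^2\,\det\begin{pmatrix}\Phi_Q+2Q\Phi_{QQ}&2Q\Phi_{Qz}\\ \Phi_{zQ}&\Phi_{zz}\end{pmatrix}.
\]
So $\Phi_Q$ is constant, and JCP shows that $f$ is quadratic, contrary to assumption. Hence the identity component of $G_0(\R)$ is compact modulo its center, and it acts by similarities on each of its irreducible real modules.

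Orbits of $G_u$ are closed, and its rational invariants are quotients of polynomial invariants. If $G_u$ were not transitive on $V$, there would therefore be a nonzero irreducible real $G_0$-module of $G_u$-invariant polynomials vanishing at the origin. The sum of the squares of an orthonormal basis would be a nonconstant semi-invariant polynomial for $G$, contradicting $k=0$. So $G_u$ is transitive on $V$. Its orbit $U^*$ is open and closed, so it equals $V^*$, and $f^*$ is a polynomial.
\end{proof}

\begin{lemma}\label{kzero}
If $k=0$, then \eqref{normalform} and $(*)$ hold on $\R^n$, and $G_u$ preserves $\pr_y$ and $dx$.
\end{lemma}
\begin{proof}
In this proof, invariant and additive refer to $G_u$. Let $\mathcal T$ be the invariant space of constant vectors $u$ for which $\pr_uf$ is affine. For $u\in\mathcal T$ the covector $g(u,\cdot)$ is constant. The main point is to show that $\mathcal T$ contains a nonzero null vector.

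\textit{Step 1.} If $u$ is an invariant constant vector, then $\psi=\pr_uf$ is additive and $\hess\psi(u,\cdot)=d(g(u,u))=0$. If $u$ is null, Lemmas \ref{pencil} and \ref{elementary} show that $d\psi$ has constant direction. An invariant covector field with constant direction is constant, because $G_u$ is unipotent and transitive. So every invariant constant null vector lies in $\mathcal T$. Applied to $f^*$, this shows that every invariant constant null covector equals $g(u,\cdot)$ for some $u\in\mathcal T$.

\textit{Step 2.} Suppose $\mathcal T$ contains no nonzero null vector. Then $f$ is the sum of a definite quadratic form on $\mathcal T$ and a polynomial $f'$ on $\R^n/\mathcal T$, and $G_u$ acts transitively on the quotient and preserves $\hess f'$. This Hessian is not definite, by JCP. So, replacing $f$ by $f'$, it suffices to derive a contradiction from $\mathcal T=\{0\}$.

Since $G_u$ fixes a nonzero vector $u$, there is an additive polynomial that is not affine, namely $\pr_uf$. Let $\omega$ be one of least degree, and let $E=\hess\omega$. The constants and the first derivatives of $\omega$ span a unipotent module. So some nonconstant directional derivative $x$ of $\omega$ is additive, and it is affine by minimality. Thus $dx$ is an invariant constant covector in the image of $E$. It is not null, by Step 1. By Lemmas \ref{pencil} and \ref{elementary},
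\[
E=\theta\otimes dx+dx\otimes\theta+\lambda\,\theta\otimes\theta
\]
for a unique null covector field $\theta\neq0$ orthogonal to $dx$ and a unique function $\lambda$. By uniqueness, $\theta$ is invariant and $\lambda$ is constant.

As for any Hessian of constant rank, the leaves of $\ker E$ are affine subspaces on which $d\omega$ is constant. They are complete because $\omega$ is a polynomial. Those lying in a given hyperplane $\{x=\text{const}\}$ have codimension one in it and are disjoint, so they are parallel. Hence the restriction of $\theta$ to this hyperplane has constant direction, and it is constant by invariance. In affine coordinates $(x,z)\in\R\times\R^{n-1}$ write $\theta=\kappa(x)\cdot dz+e\,dx$, where $\kappa\neq0$. Then
\[
\omega_{zz}=\lambda\,\kappa\otimes\kappa,\qquad\omega_{xz}=(1+\lambda e)\kappa,\qquad\omega_{xx}=2e+\lambda e^2.
\]
Equality of mixed derivatives gives
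\begin{align}\label{codazzi}
\kappa'\otimes\kappa+\kappa\otimes\kappa'=e_z\otimes\kappa\quad\text{if }\lambda\neq0,\qquad\kappa'=2e_z\quad\text{if }\lambda=0.
\end{align}

\textit{Step 3.} It is claimed that $\kappa'$ is proportional to $\kappa$. For $\lambda\neq0$ this is immediate from \eqref{codazzi}, so let $\lambda=0$. As $dx$ is not null, $f_{zz}$ is invertible, and $(x,\eta)$ with $\eta=f_z$ are local coordinates. Let $Z$ be $\pr_x$ at fixed $\eta$. It is the gradient of $x$ divided by the constant $|dx|^2$. The function $\tilde f=\eta\cdot z-f$ satisfies $\pr_\eta\tilde f=z$, and $Z^2\tilde f=-g(Z,Z)$ is constant. Hence $Z^2z=0$. The form $B=\pr z/\pr\eta=f_{zz}^{-1}$ is definite or Lorentzian, and $\dot B=ZB$ satisfies $Z\dot B=0$.

Since $\theta$ is orthogonal to $dx$ and null, $\kappa\cdot Zz+e=0$ and $B(\kappa,\kappa)=0$. Differentiating the first equation in $\eta$ and the second along $Z$, and using \eqref{codazzi}, gives
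\[
\dot B\kappa+\tfrac12B\kappa'=0,\qquad\dot B(\kappa,\kappa)+2B(\kappa,\kappa')=0.
\]
So $\dot B(\kappa,\kappa)=B(\kappa,\kappa')=0$. Applying $Z$ again gives $\dot B(\kappa,\kappa')=0$, and therefore $B(\kappa',\kappa')=0$. Thus $\kappa$ and $\kappa'$ span a totally null subspace for $B$, which proves the claim.

It follows that the invariant two-form $dx\wedge\theta$ has constant direction, so it is constant. Hence $\kappa'=0$, and $e_z=0$ by \eqref{codazzi}. So $\theta=d\psi$ for an additive function $\psi$ with $\hess\psi=e'(x)\,dx\otimes dx$. Since $dx$ is not null, Lemma \ref{pencil} gives $e'=0$. Then $\theta$ is an invariant constant null covector, and Step 1 contradicts $\mathcal T=\{0\}$.

\textit{Step 4.} Return to the original $f$ and let $0\neq u\in\mathcal T$ be null. Choose new coordinates with $\pr_y=\pr_u$ and $x=\pr_uf$. Then $f=xy+\varphi(x,z)$, where $\varphi_{zz}$ is positive definite with constant determinant, and JCP gives \eqref{normalform}. If $\mathcal T$ contained two independent null vectors, their span would split off, and JCP would make $f$ quadratic. So $G_u$ preserves the direction of $u$, and hence preserves $\pr_y$ and $dx$. The subgroup fixing $x$ acts transitively on the $z$-space by unipotent Euclidean motions. These are translations, which gives $(*)$.
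\end{proof}

\begin{proof}[Proof of Theorem \ref{lorentz}]
Let $\Pol$ be the space of polynomials in $x$ of degree at most $2$, and let $\M$ be the span of $\Pol$, the $z_i$, and the $xz_i$. Adding an element of $\M$ to $\varphi$ changes the graph of \eqref{normalform} by an affine map. An affine field $Y=(a_1x+a_0)\pr_x+(Mz+e(x))\cdot\pr_z$ is the projection of a symmetry of $f$ if and only if $Y\varphi\in\M$. The symmetry has the form $Y-(a_1y+\ell(x,z))\pr_y$, and its divergence is $\tr M$.

Suppose $A=W^tW$ for a curve $W(x)$ of square matrices, and put $w=W(x)z$, so that
\[
\varphi=\tfrac12|w|^2+\beta(x)\cdot w+c(x).
\]
Let $\K$ and $\K^*$ be the spaces of curves $We$ and $(W^t)^{-1}e$, with $e$ affine. Then $\M=\K^*\cdot w+\Pol$. Translating $z$ by an affine function of $x$ and adding elements of $\M$, the curve $\beta$ can be changed by any element of $\K+\K^*$. Condition $(*)$ says that the curves $u$ satisfying
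\begin{align}\label{admissible}
u\in\K\cap\K^*,\qquad\beta\cdot u\in\Pol
\end{align}
take every value at the base point. If $u=We=(W^t)^{-1}\tilde e$, then $|u|^2=e\cdot\tilde e$. So $|u|^2\in\Pol$ for all $u\in\K\cap\K^*$.

\textit{The case $k=0$.} Take the base point on $\{x=0\}$ and normalize $A(0)=I$. The Lie algebra of $G_u$ contains a field projecting to $Y=\pr_x+(e(x)-Nz)\cdot\pr_z$ with $N$ nilpotent. The part of $Y\varphi$ quadratic in $z$ vanishes, so $W=e^{xN}$ can be used. In the coordinates $(x,w)$, $Y=\pr_x+\kappa(x)\cdot\pr_w$ with $\kappa\in\K$, and $Y\varphi\in\M$ becomes
\begin{align}\label{flow}
\beta'+\kappa\in\K^*,\qquad c'+\beta\cdot\kappa\in\Pol.
\end{align}
Conversely, $(*)$ and the existence of $\kappa\in\K$ satisfying \eqref{flow} imply homogeneity.

Here $\K=\ker(\pr_x-N)^2$ and $\K^*=\ker(\pr_x+N^t)^2$. A polynomial curve with $|u|^2\in\Pol$ is affine. So $\K\cap\K^*$ consists of the curves $u_0+xu_1$ with
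\begin{align}\label{uu}
2Nu_1=N^2u_0,\qquad2N^tu_1=-(N^t)^2u_0,\qquad N^2u_1=(N^t)^2u_1=0.
\end{align}
If these can be solved for every $u_0$, then $N^3=0$, and
\[
(N+N^t)u_0=(Nu_0-2u_1)+(N^tu_0+2u_1)\in\ker N+\ker N^t.
\]
So $N+N^t$ annihilates each $v\in\im N\cap\im N^t$. For such $v$, $Nv=-N^tv$ lies in $\ker N\cap\im N^t=\{0\}$, and then $v$ itself lies in this intersection. Thus $N$ is transverse. Conversely, if $N$ is transverse, the map $(N,N^t)$ is onto $\im N\oplus\im N^t$, so if also $N^3=0$, then \eqref{uu} can be solved for every $u_0$. The solution $u_1$ is unique modulo $Z_0=\ker N\cap\ker N^t$, and $\R^{n-2}=\im N\oplus\im N^t\oplus Z_0$.

By transversality, $\K+\K^*$ contains all affine curves. Modulo these it consists of the curves
\[
x^2(v+\bar v)+\tfrac12x^3(Nv-N^t\bar v),\qquad v\in\im N,\quad\bar v\in\im N^t.
\]
This space is stable under $\pr_x$, and it contains $\beta'$ by \eqref{flow}. So $\beta$ can be reduced to
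\[
\beta=x^2\zeta+\tfrac13x^3(v+\bar v)+\tfrac18x^4(Nv-N^t\bar v),\qquad\zeta\in Z_0.
\]
By \eqref{uu}, $u_1\cdot v=-\frac12u_0\cdot Nv$ and $u_1\cdot\bar v=\frac12u_0\cdot N^t\bar v$. The coefficient of $x^4$ in $\beta\cdot u$ is therefore $-\frac1{24}u_0\cdot(Nv-N^t\bar v)$. By \eqref{admissible} and transversality, $Nv=N^t\bar v=0$. Choose $s$ with $3Ns=v$ and $3N^ts=\bar v$. Then $N^2s=(N^t)^2s=0$,
\[
\beta=x^2\zeta+x^3(N+N^t)s,\qquad\beta\cdot u\equiv x^3\bigl(\zeta\cdot u_1+u_0\cdot(N+N^t)s\bigr)\mod\Pol.
\]

If $\zeta=0$, then $(*)$ holds if and only if $\beta=0$. In this case \eqref{flow} says that $c$ has degree at most $3$, which gives (I).

If $\zeta\neq0$, adding a multiple of $\zeta$ to $u_1$ makes the coefficient of $x^3$ in $\beta\cdot u$ arbitrary, so $(*)$ holds. The solutions $\kappa\in\K$ of the first condition in \eqref{flow} are the curves $-3(xs+x^2Ns)+u$ with $u\in\K\cap\K^*$. The second condition can therefore be satisfied if and only if $c'-6(s\cdot Ns)x^4-3|Ns|^2x^5$ has degree at most $3$. The cubic term of $c$ is removed by translating $z$ by a multiple of $x\zeta$. This gives (II).

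\textit{The case $k=1$.} The character by which $G$ acts on $x$ is nontrivial and real, so it is nontrivial on a one-dimensional split torus of $G$. Choose the $z_i$ to be eigenfunctions of this torus, and then change them linearly so that $A(1)=I$. A generator of the torus projects to $Y=x\pr_x-Sz\cdot\pr_z$, where $S$ is diagonalizable over $\R$ and $\tr S=0$, and $W=x^S$ can be used. By Lemma \ref{structure}, $\varphi$ is the sum of $\mu\log x$ and a polynomial in $x^{\pm1}$ and $z$. Decompose this polynomial into eigenfunctions of $Y$. Since $Y\varphi\in\M$ and $Y\M\subset\M$, those with nonzero eigenvalue lie in $\M$ and can be discarded. So it can be assumed that $\beta$ is constant and $c=\mu\log x$. Conversely, such an $f$ is homogeneous if $\tr S=0$ and $(*)$ holds.

Let $V_d$ and $V_d'$ be the $d$-eigenspaces of $S$ and $S^t$. The space $\K\cap\K^*$ is spanned by the curves $x^\lambda u_0$ with $u_0$ in
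\[
E_\lambda=(V_\lambda+V_{\lambda-1})\cap(V'_{-\lambda}+V'_{1-\lambda}).
\]
Since $|u|^2\in\Pol$, only $\lambda=0,\frac12,1$ occur, and $(*)$ requires $E_0+E_{1/2}+E_1=\R^{n-2}$. This forces the eigenvalues of $S$ to lie in $\{0,\pm\frac12,\pm1\}$, and it forces $V_{1/2}+V_{-1/2}=V'_{1/2}+V'_{-1/2}$. So $S$ is an orthogonal sum $S_1\oplus S_2$ with $S_1^3=S_1$ and $4S_2^2=I$, and $E_{1/2}$ is the domain of $S_2$.

Let $\pi_\pm$ be the orthogonal projections onto $V_{\pm1}$. Then $E_0=(I-\pi_-)V_0$ and $E_1=(I-\pi_+)V_0$. These span the domain of $S_1$ if and only if $(\pi_+,\pi_-)$ maps $V_0$ onto $V_1\oplus V_{-1}$. This means that no nonzero vector of $V_1+V_{-1}=\im S_1$ is orthogonal to $V_0=\ker S_1$, which is transversality of $S_1$. Finally, the second condition in \eqref{admissible} makes $\beta$ orthogonal to $E_{1/2}$. So $\beta$ lies in the domain of $S_1$, which equals $V_{-1}+(V'_0+V'_1)$. Constant curves in these two summands belong to $\K$ and $\K^*$ respectively, so $\beta$ can be removed. This gives (III).

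In each case the conditions found are also sufficient. They hold at every point of the domain, because $Y$ moves $x$ transitively. By analyticity, the whole of the given connected hypersurface lies in the graph found.
\end{proof}

\section{Examples}\label{examples}

\begin{example}\label{eight}
For $x,z\in\R^2$ and a real $2\times2$ matrix $y$, let
\[
f(x,y,z)=\tfrac12|x|^2+\det y+\tfrac12|z-yx|^2.
\]
Let $a\in\R^2$, let $b$ be a $2\times2$ matrix, and let $\delta$ be the adjugate of $xa^t$, which is linear in $x$. The unimodular affine maps sending $(x,y,z)$ to
\[
(x+a,\,y,\,z+ya),\qquad(x,\,y+b,\,z+bx),\qquad(x,\,y+\delta,\,z+a)
\]
change $f$ by affine functions. For the last one this follows from $\delta x=0$ and $\det(y+\delta)=\det y+a\cdot yx$. So the graph of $f$ is a homogeneous improper affine sphere, of signature $(6,2)$.

Its Ricci tensor is $\frac14f_{ikl}f_j{}^{kl}$. The cubic part of $f$ is $-z\cdot yx$, and matrices of rank one are null for the determinant. So at the origin the Ricci tensor is the quadratic form $\frac12\tr(yy^t)$, while the metric on the matrices is $2\det y$. The Ricci endomorphism has the eigenvalues $\frac12$ and $-\frac12$, each twice, and $0$ four times. Its trace vanishes, as Theorem \ref{main} requires, but the trace of its square is $1$. Thus Theorem \ref{main} cannot be strengthened to the vanishing of all scalar invariants. No affine symmetry rescales the metric of this hypersurface, so it is not among those constructed in \cite[Theorem 1.1]{Fox}.
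\end{example}

\begin{example}
The function $f=y^2/(2x)+x^3/6$ on $\{x>0\}$ is rational and convex and solves $\det\hess f=1$. Its graph is not a quadric, so $J$ does not vanish. The graph is homogeneous for the affine maps induced by $y\mapsto y+ax$ and $(x,y)\mapsto(\lambda x,\lambda^2y)$, of which the second does not preserve volume. So equiaffine homogeneity cannot be weakened to affine homogeneity in Theorem \ref{main}.
\end{example}

\begin{example}
The potential $\phi=\sum_{i=0}^n\log x_i$ is conical, with $|\phi'''|^2=-4(n+1)$. Formula \eqref{pickformula} gives $J=-\amc$, in agreement with the flatness of the affine sphere $x_0\cdots x_n=1$. Together with the central quadrics, this shows that $\{-1,0\}\subset C_n$.
\end{example}

\begin{example}
For $n=2$, Theorem \ref{lorentz} gives the graphs of $xy$, $xy+x^3$, and $xy+\log x$, in agreement with the list in \cite{NS}. For $n=3$, necessarily $N=S=0$, and type (II) is $xy+\frac12z^2+x^2z+\mu x^4$, which is the Cayley hypersurface when $\mu=\frac14$. For $n=4$ there appear
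\[
xy+\tfrac12z_1^2+\tfrac12(z_2+xz_1)^2,\qquad xy+\tfrac12xz_1^2+tz_1z_2+\frac{z_2^2}{2x}+\mu\log x\quad(|t|<1),
\]
of types (I) and (III). The Ricci tensor of each is a nonzero multiple of $dx\otimes dx$, so their metrics are scalar flat but not flat.
\end{example}

\end{document}
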